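\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Laurent matrices with exponential weights and potentials]{Spectral analysis of Laurent matrices with exponential weights and exponential potentials}
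\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We diagonalize the self-adjoint operators on $\ell^2(\Z)$ given by the matrices
\[
 q^{-(m+n)/2}\,\hat p(m-n)\qquad\text{and}\qquad \hat p(m-n)+\alpha q^{-n}\delta_{m,n},
\]
where $0<q<1$. The symbol $p$ is any real trigonometric polynomial in the first case and any bounded real measurable function in the second. Ismail and \v Stampach solved both problems for $p$ a multiple of the cosine. As applications, we obtain orthogonality relations for generalized $q$-Bessel coefficients and a discrete Schr\"odinger operator on $\Z^2$ with an exact mobility edge.
\end{abstract}

\maketitle

\section{Introduction}

We study two families of unbounded operators on $\ell^2(\Z)$. Both are built from a real function $p$ on the unit circle $\T$, with Fourier coefficients $\hat p(n)$, and from the diagonal operator $Ve_n=q^{-n}e_n$, where $0<q<1$ is fixed.

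The first family consists of the band matrices $A=A(p)$ given by
\begin{equation}\label{eq:A}
 Ae_n=\sum_k \hat p(k)\,q^{-n-k/2}e_{n+k},\qquad n\in\Z,
\end{equation}
where $p$ is a trigonometric polynomial. The case $p(w)=q^{1/2}(w+w^{-1})$ was solved by Ismail and \v Stampach \cite{IS}. There the deficiency indices are $(1,1)$, the eigenvectors are given by the Ramanujan entire function, and the eigenvalues of each self-adjoint extension form a set $\omega q^{2\Z}\cup-\omega^{-1}q^{2\Z}$. Other doubly infinite $q$-hypergeometric Jacobi operators with indices $(1,1)$ had been diagonalized by Koelink \cite{Ko}.

The second family is $B=B(p,\alpha)$, where $p\in L^\infty(\T)$ and
\begin{equation}\label{eq:B}
 Be_n=\sum_k\hat p(k)\,e_{n+k}+\alpha q^{-n}e_n,\qquad n\in\Z.
\end{equation}
For $p(w)=w+w^{-1}$, the eigenvalues $\alpha^{-1}q^m+\alpha q^{-m}$ and the full spectral measure were found in \cite{IS}. A characteristic function for a class of complex doubly infinite Jacobi matrices was constructed later in \cite{St}. These works depend on three-term recurrences and Wronskians. We know of no earlier treatment of \eqref{eq:A} or \eqref{eq:B} with a general symbol.

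Our starting point is that the Fourier transform turns both eigenvalue equations into $q$-difference equations of the first order, whatever $p$ is. Several of the tools have predecessors. Conjugation by the exponential of a solution of a cohomological equation is the way the Maryland model is solved \cite{GFP,FP}. First-order functional equations were solved by products of Wiener--Hopf factors in \cite{PS}. Our computation of the spectral density is modelled on Rosenblum's theory of Toeplitz operators \cite{Ro1,Ro2}, see also \cite{SY}, with theta functions in place of linear factors.

We use the $q$-notation of \cite{GR} and put $\theta_q(x)=(x,q/x;q)_\infty$, so that $\theta_q(qx)=\theta_q(1/x)=-x^{-1}\theta_q(x)$. Further, $\C^*=\C\setminus\{0\}$, $\mu$ is the normalized Lebesgue measure on $\T$, and $P_+$, $P_-$ are the projections onto the coordinates $n\ge0$ and $n<0$. Inner products are linear in the second argument.

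Section~\ref{sec:A} deals with $A$. Its deficiency indices are $(N,N)$, where $2N$ is the number of zeros of $p$ in $q^{1/2}<|w|<q^{-1/2}$. We describe all self-adjoint extensions and give, for each of them, the eigenvectors and a secular equation in theta functions (Theorem~\ref{thm:secular}). If the boundary condition is invariant under the shift by $M$ sites, the eigenvalues form exactly $M$ geometric progressions, and the product of their initial terms is explicit (Theorem~\ref{thm:progressions}). The two progressions of \cite{IS} are the case $N=1$, $M=2$.

Section~\ref{sec:B} deals with $B$, with no regularity assumption on $p$. We find the resolvent in closed form. For $\alpha>0$, the eigenvalues obey the exact quantization rule
\[
 \exp\int_\T\log(\lambda-p)\,\dd\mu=\alpha q^{-m},\qquad m\in\Z,
\]
there is no singular continuous spectrum, and the absolutely continuous part is unitarily equivalent to the Toeplitz operator with symbol $p$ (Theorem~\ref{thm:specB}). The spectral measure is computed in Theorem~\ref{thm:measure}. Finally, we show that the discrete Laplacian on $\Z^2$ with an exponential potential of typical slope passes from absolutely continuous to dense point spectrum exactly at the energy $4$ (Theorem~\ref{thm:Z2}).

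\section{Spectral analysis of the operator $A(p)$}\label{sec:A}

\subsection{General properties of $A(p)$}

In this section, $p$ is a nonzero Laurent polynomial of degree $d$ which is real on $\T$. The operator $A$ is defined on finitely supported sequences. It is symmetric, and $A^*$ is given by the same matrix on the maximal domain.

Put $\cA=\{q^{1/2}<|w|<q^{-1/2}\}$. The $2d$ zeros of $p$ are symmetric under $w\mapsto1/\bar w$. Hence an even number of them lie in $\cA$, say $\zeta_1,\dots,\zeta_{2N}$, counted with multiplicity, and
\begin{equation}\label{eq:pfact}
 p(w)=c\,w^{-N}\Pi(w)\prod_{i=1}^{d-N}(1-\eta_i/w)(1-\bar\eta_iw),\qquad \Pi(w):=\prod_{j=1}^{2N}(1-w/\zeta_j),
\end{equation}
with $c\in\C^*$ and $0<|\eta_i|\le q^{1/2}$. Let $\cP$ be the space of polynomials of degree less than $2N$. We identify it with the ring of holomorphic functions on $\cA$ modulo $\Pi$.

To a sequence $\psi$ we assign the formal series $u_\psi(w)=\sum_{n\in\Z}q^{-n/2}\psi_nw^n$, and we write $u^+_\psi$ for its part with $n\ge0$. By \eqref{eq:A},
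\begin{equation}\label{eq:gen}
 p(w)u_\psi(w)=\sum_{n\in\Z}q^{n/2}(A\psi)_nw^n .
\end{equation}

\begin{lem}\label{lem:gamma}
For every $\psi\in\Dom A^*$, there is a unique $\gamma\psi\in\cP$ such that $u_\psi^+-\gamma\psi/\Pi$ extends holomorphically to $|w|<q^{-1/2}$. The map $\gamma:\Dom A^*\to\cP$ is onto, and
\begin{equation}\label{eq:green}
 \langle\varphi,A^*\psi\rangle-\langle A^*\varphi,\psi\rangle=\Omega(\gamma\varphi,\gamma\psi),\qquad
 \Omega(Q,P):=\sum_{\zeta\in\cA}\Res_{w=\zeta}\frac{p\,Q^*P}{w\,\Pi^*\Pi},
\end{equation}
where $f^*(w)=\overline{f(1/\bar w)}$. Moreover, $\psi_n=O(\rho^n)$ as $n\to+\infty$, with $\rho<1$ independent of $\psi$.
\end{lem}

\begin{proof}
By \eqref{eq:gen}, $pu_\psi^+$ differs by a Laurent polynomial from $\sum_{n\ge0}q^{n/2}(A^*\psi)_nw^n$, which converges for $|w|<q^{-1/2}$. So $u^+_\psi$ is meromorphic in this disk, and the order of a pole is at most the order of the zero of $p$ at that point. There is no pole in $|w|\le q^{1/2}$, because $u_\psi^+(q^{1/2}w)$ belongs to the Hardy space $H^2$. This gives the existence and uniqueness of $\gamma\psi$ and the bound $O(\rho^n)$.

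For $P\in\cP$, let $\psi^P$ be the sequence for which $u_{\psi^P}$ is the Taylor series of $P/\Pi$. Then $\psi^P\in\ell^2(\Z)$, and $A\psi^P$ has finite support by \eqref{eq:gen}. Thus $\psi^P\in\Dom A^*$ and $\gamma\psi^P=P$.

The left side of \eqref{eq:green} is the limit, as $n\to+\infty$, of
\[
 \sum_{m\le n<j}\left(\bar\varphi_mA_{m,j}\psi_j-\bar\varphi_jA_{j,m}\psi_m\right).
\]
This sum has a bounded number of nonzero terms, and the matrix entries in it are $O(q^{-n})$. If $\gamma\psi=0$, then $\psi_n=O(\sigma^n)$ for every $\sigma>q$. Taking $\sigma\rho<q$, we see that the limit is zero. The same holds if $\gamma\varphi=0$. It is therefore enough to treat $\varphi=\psi^Q$ and $\psi=\psi^P$.

By \eqref{eq:gen}, $\langle\psi^Q,A^*\psi^P\rangle$ is the constant term of the rational function $pQ^*P/(\Pi^*\Pi)$ expanded at $\infty$, and $\langle A^*\psi^Q,\psi^P\rangle$ is its constant term expanded at $0$. All its poles in $\C^*$ lie in $\cA$, so the residue theorem gives \eqref{eq:green}.
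\end{proof}

\subsection{Square summable solutions of the eigenvalue equation}

Define
\[
 \Psi(w):=\prod_{i=1}^{d-N}\frac{(q\eta_i/w;q)_\infty}{(\bar\eta_iw;q)_\infty}\;\prod_{j=1}^{2N}\frac1{(w/\zeta_j;q)_\infty},\qquad \Phi:=\Pi\Psi .
\]
The function $\Phi$ is holomorphic in $0<|w|<q^{-1/2}$. By \eqref{eq:pfact},
\begin{equation}\label{eq:Psi}
 c\,\Psi(qw)=w^Np(w)\Psi(w).
\end{equation}

\begin{prop}\label{prop:sol}
We have $\Ker A^*=\{0\}$. For $\lambda\in\C^*$, a sequence $\psi$ belongs to $\Ker(A^*-\lambda)$ if and only if $u_\psi$ is the Laurent series at $0$ of $\Psi T$, where $T$ is holomorphic in $\C^*$ and
\begin{equation}\label{eq:T}
 T(qw)=c\lambda^{-1}w^{-N}T(w).
\end{equation}
In that case $\gamma\psi=\Phi T$ in $\cP$. For $N\ge1$, a basis of solutions of \eqref{eq:T} is
\[
 T_s(w;\lambda)=\sum_{k\in\Z}(\lambda/c)^kq^{sk+Nk(k-1)/2}w^{s+Nk},\qquad s=0,\dots,N-1.
\]
For $N=0$, nonzero solutions exist only if $\lambda=cq^{-m}$ with $m\in\Z$, and they are the multiples of $w^m$.
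\end{prop}

\begin{proof}
If $A^*\psi=0$, then $p(q^{1/2}w)\sum\psi_nw^n=0$ in $L^2(\T)$, so $\psi=0$. For $\lambda\ne0$, the equation $A\psi=\lambda\psi$ reads
\begin{equation}\label{eq:qdiff}
 p(w)u_\psi(w)=\lambda u_\psi(qw).
\end{equation}
If $T$ is as stated, then $\Psi T$ solves \eqref{eq:qdiff} by \eqref{eq:Psi}. It is holomorphic in a neighbourhood of $0<|w|\le q^{1/2}$, so $\psi\in\ell^2(\Z)$. As $u_\psi-u^+_\psi$ is holomorphic in $\C^*$, the principal parts of $u_\psi^+$ in $\cA$ are those of $\Phi T/\Pi$. Hence $\gamma\psi=\Phi T$.

Conversely, let $\psi\in\Ker(A^*-\lambda)$. Then $|\psi_n|\le Cq^{-n}\max_{|k|\le d}|\psi_{n+k}|$. By iteration, $\psi_n=O(q^{s|n|})$ as $n\to-\infty$, for every $s$. Together with Lemma~\ref{lem:gamma}, this shows that $u_\psi$ is holomorphic in a neighbourhood of $0<|w|\le q^{1/2}$. Equation \eqref{eq:qdiff} continues it meromorphically to $\C^*$, and $T=u_\psi/\Psi$ satisfies \eqref{eq:T}. The zeros of $\Psi$ lie in $|w|\le q^{3/2}$. So $T$ has no pole in $q^{3/2}<|w|\le q^{1/2}$, and by \eqref{eq:T} it has none in $\C^*$.

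Finally, for $T=\sum t_nw^n$, equation \eqref{eq:T} means $t_{n+N}=(\lambda/c)q^nt_n$. This gives the last two assertions.
\end{proof}

\subsection{Self-adjoint extensions and their essential spectrum}

We call $\Lambda\subset\cP$ \emph{Lagrangian} if it is a subspace of dimension $N$ on which $\Omega$ vanishes.

\begin{prop}\label{prop:ext}
The deficiency indices of $A$ are $(N,N)$. Its self-adjoint extensions are exactly the restrictions $A_\Lambda$ of $A^*$ to $\gamma^{-1}(\Lambda)$, with $\Lambda$ Lagrangian. For each of them, $\spec_{ess}(A_\Lambda)=\{0\}$ and the eigenvectors span $\ell^2(\Z)$.
\end{prop}

\begin{proof}
The indices are given by Proposition~\ref{prop:sol}. Hence $\Dom\bar A$ has codimension $2N$ in $\Dom A^*$. It is the radical of the form \eqref{eq:green}, so it contains $\Ker\gamma$, whose codimension is also $2N$. Thus $\Dom\bar A=\Ker\gamma$. The self-adjoint extensions are the $N$-dimensional symmetric extensions of $\bar A$, and by \eqref{eq:green} these are the $A_\Lambda$.

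Let $R=(A_\Lambda-\ii)^{-1}$. The range of $P_+R$ consists of sequences which are $O(\rho^n)$, so $P_+R$ is compact by the closed graph theorem. The band matrix $P_-A$ is compact, since its entries tend to zero. Hence $P_-A_\Lambda R=P_-+\ii P_-R$ is compact. It follows that $R-\ii P_-$ is compact, so $\spec_{ess}(R)=\{0,\ii\}$ and $\spec_{ess}(A_\Lambda)=\{0\}$. In particular, the spectrum is countable, and so it is pure point.
\end{proof}

For $N=0$, we conclude that $A$ is essentially self-adjoint, with simple eigenvalues $cq^{m}$, $m\in\Z$. In the rest of this section $N\ge1$.

\subsection{The point spectrum of $A_\Lambda$}

Choose linear functionals $\ell_1,\dots,\ell_N$ on $\cP$ whose common kernel is $\Lambda$. Each is a combination of values and derivatives at the points $\zeta_j$. With $\ell_i$ acting in the variable $w_i$, put
\begin{equation}\label{eq:F}
 F_\Lambda(\lambda):=(\ell_1\otimes\dots\otimes\ell_N)\Bigg[\theta_q\!\left(\frac{(-1)^N\lambda w_1\cdots w_N}{c}\right)\prod_{i}\Phi(w_i)\prod_{i<j}w_j\theta_q(w_i/w_j)\Bigg].
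\end{equation}
The function in brackets is antisymmetric. If the $\zeta_j$ are distinct, $F_\Lambda$ is a combination, with explicit constant coefficients, of the functions $\theta_q\big((-1)^Nc^{-1}\lambda\prod_{j\in I}\zeta_j\big)$, where $I$ runs over the $N$-element subsets of $\{1,\dots,2N\}$.

We need two facts from \cite[Lem.~3.2 and Prop.~3.4]{RoSch}. Say that $f$ is a theta function of base $q$, order $n$ and norm $t$ if it is holomorphic in $\C^*$ and $f(qw)=(-1)^nt^{-1}w^{-n}f(w)$. Every such function has the form
\begin{equation}\label{eq:thetafact}
 f(w)=C\,\theta_q(b_1w)\cdots\theta_q(b_nw),\qquad b_1\cdots b_n=t.
\end{equation}
For any $n$ such functions, there is a constant $C$ with
\begin{equation}\label{eq:thetadet}
 \det\big(f_j(w_i)\big)_{i,j=1}^n=C\,\theta_q(tw_1\cdots w_n)\prod_{i<j}w_j\theta_q(w_i/w_j).
\end{equation}

\begin{thm}\label{thm:secular}
The eigenvalues of $A_\Lambda$ are the zeros of $F_\Lambda$ in $\C^*$, and the multiplicity of an eigenvalue equals the order of the zero. The eigenvectors are given by $u_\psi=\Psi T$, where $T=\sum_sx_sT_s(\cdot\,;\lambda)$ satisfies $\Phi T\in\Lambda$. Their norms are $\|\psi\|^2=\Omega(\Phi T,\Phi\,\partial_\lambda T)$.
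\end{thm}

\begin{proof}
For $x\in\C^N$, let $\psi(\lambda,x)$ be the solution corresponding to $T=\sum_sx_sT_s(\cdot\,;\lambda)$. Let $K(\lambda)$ be the $N\times N$ matrix with entries $\ell_i(\Phi T_s(\cdot\,;\lambda))$. By Propositions~\ref{prop:sol} and~\ref{prop:ext}, the map $x\mapsto\psi(\lambda,x)$ is an isomorphism of $\Ker K(\lambda)$ onto $\Ker(A_\Lambda-\lambda)$.

The $T_s$ have order $N$ and norm $(-1)^N\lambda/c$. Hence \eqref{eq:thetadet} gives $\det K(\lambda)=C(\lambda)F_\Lambda(\lambda)$. The factor $C(\lambda)$ is holomorphic, as one sees by fixing generic $w_i$ in \eqref{eq:thetadet}. It has no zeros, because the $T_s$ are linearly independent.

Let $\lambda$ be an eigenvalue, $x\in\Ker K(\lambda)$, $y\in\C^N$, and put
\[
 \psi=\psi(\lambda,x),\qquad \chi=\partial_\lambda\psi(\lambda,x)+\psi(\lambda,y).
\]
The series $u_\chi$ is $\Psi$ times a function holomorphic in $\C^*$. As in Proposition~\ref{prop:sol}, we get $\chi\in\ell^2(\Z)$, $(A^*-\lambda)\chi=\psi$ and $(\ell_i(\gamma\chi))_i=K'(\lambda)x+K(\lambda)y$. Since $\lambda$ is real, \eqref{eq:green} yields $\|\psi\|^2=\Omega(\gamma\psi,\gamma\chi)$. For $y=0$ this is the norm formula.

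If $K'(\lambda)x+K(\lambda)y=0$, then both $\gamma\psi$ and $\gamma\chi$ lie in $\Lambda$, so $\psi=0$ and $x=0$. Thus $K'(\lambda)$ induces an injective, hence bijective, map $\Ker K(\lambda)\to\C^N/\Ran K(\lambda)$. Writing $K$ in the corresponding block form, we see that $\det K$ vanishes at $\lambda$ to the order $\dim\Ker K(\lambda)$.
\end{proof}

\subsection{Spectra formed by geometric progressions}

\begin{thm}\label{thm:progressions}
Let $\Lambda$ be Lagrangian and $w^M\Lambda=\Lambda$ in $\cP$ for some $M\ge1$. Let $\delta$ be the determinant of the multiplication by $w^M$ on $\cP/\Lambda$. Then there are real numbers $\omega_1,\dots,\omega_M$ such that, counting multiplicities,
\[
 \spec_p(A_\Lambda)=\bigcup_{i=1}^M\omega_i\,q^{M\Z},\qquad
 \omega_1\cdots\omega_M=(-1)^{NM}q^{-M(M-1)/2}\,\frac{c^M}{\delta}.
\]
If the $\zeta_j$ are distinct and $\zeta_1^M=\dots=\zeta_{2N}^M$, this applies to every self-adjoint extension of $A$, with $\delta=\zeta_1^{MN}$.
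\end{thm}

\begin{proof}
By assumption, $\ell_i(w^{-M}f)=\sum_jS_{ij}\ell_j(f)$ for a matrix $S$ with $\det S=1/\delta$. The identity $\theta_q(q^Mx)=(-x)^{-M}q^{-M(M-1)/2}\theta_q(x)$ and the antisymmetry in \eqref{eq:F} give
\[
 F_\Lambda(q^M\lambda)=(-1)^M\lambda^{-M}\cdot(-1)^{NM}q^{-M(M-1)/2}c^M\delta^{-1}F_\Lambda(\lambda).
\]
So $F_\Lambda$ is a theta function of base $q^M$ and order $M$. By \eqref{eq:thetafact}, $F_\Lambda(\lambda)=C\prod_i\theta_{q^M}(\lambda/\omega_i)$, with the stated value of $\omega_1\cdots\omega_M$. By Theorem~\ref{thm:secular}, its zeros are the eigenvalues, so $C\ne0$ and the $\omega_i$ are real. Under the last assumption, $w^M$ equals the constant $\zeta_1^M$ in $\cP$.
\end{proof}

\begin{rem}
For $p=q^{1/2}(w+w^{-1})$ we have $N=1$, $c=q^{1/2}$ and $\zeta_{1,2}=\pm\ii$. With $M=2$ we get $\omega_1\omega_2=-1$, which is the form of the spectrum found in \cite{IS}. For $p=\sum_{|k|\le N}w^k$ we have $c=1$ and may take $M=2N+1$, $\delta=1$. The self-adjoint extensions then depend on $N^2$ real parameters, and the eigenvalues of each form $2N+1$ geometric progressions.
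\end{rem}

\section{Spectral analysis of the operator $B(p,\alpha)$}\label{sec:B}

Now let $p\in L^\infty(\T)$ be real and non-constant, with essential infimum $a$ and essential supremum $b$. We identify $\ell^2(\Z)$ with $L^2(\T,\mu)$ by $e_n=w^n$, and we denote a function and the operator of multiplication by it by the same letter. Then $B=p+\alpha V$ is self-adjoint on $\Dom V$. The case $\alpha=0$ is trivial and $B(p,\alpha)=-B(-p,-\alpha)$, so we assume $\alpha>0$. With $E$ the spectral measure of $B$, we write
\[
 E_{k,l}(\cdot)=\langle e_k,E(\cdot)e_l\rangle,\qquad R_{k,l}(\lambda)=\langle e_k,(\lambda-B)^{-1}e_l\rangle .
\]

\subsection{The essential spectrum of $B(p,\alpha)$}

The Toeplitz operator $P_+pP_+$ on $\Ran P_+$ has spectrum $[a,b]$ (Hartman and Wintner) and is purely absolutely continuous (Rosenblum); see \cite[Thm.~3.5 and Cor.~3.10]{SY}.

\begin{prop}\label{prop:ess}
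We have $\spec_{ess}(B)=[a,b]$, and the absolutely continuous part of $B$ is unitarily equivalent to the Toeplitz operator with symbol $p$.
\end{prop}

\begin{proof}
Let $B_0=P_-pP_-+\alpha VP_+$, so that $B-B_0=P_+p+P_-pP_++\alpha VP_-$. The operators $VP_-$ and $V^{-1}P_+$ are of trace class, while $V(B\pm\ii)^{-1}$ and $V(B_0\pm\ii)^{-1}$ are bounded. Hence $(B-\ii)^{-1}P_+$ and $P_+(B_0-\ii)^{-1}$ are of trace class, and so is $(B-\ii)^{-1}-(B_0-\ii)^{-1}$. By the theorems of Weyl and Kuroda--Birman \cite[Thms.~XIII.14 and XI.9]{RS}, $B$ and $B_0$ have the same essential spectrum and unitarily equivalent absolutely continuous parts.

On $\Ran P_+$, the operator $B_0$ has discrete spectrum. On $\Ran P_-$, after the reflection $n\mapsto-1-n$, its matrix is the complex conjugate of the Toeplitz matrix. Antiunitarily equivalent self-adjoint operators are unitarily equivalent, and the claim follows.
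\end{proof}

\subsection{The Green function}

Put $s_n=q^{-n/2}-q^{n/2}$ and $\kappa=\sum_{n\ne0}1/|s_n|$. For $h\in L^1(\T)$, let
\[
 Z[h](w):=\exp\sum_{n\neq0}\frac{\hat h(n)}{s_n}\,w^n .
\]
The map $h\mapsto Z[h]$ is continuous from $L^1(\T)$ to $C(\T)$ and turns sums into products. Since $s_{-n}=-s_n$, on $\T$ we have
\begin{equation}\label{eq:Zprop}
 \overline{Z[h]}=1/Z[\bar h],\qquad |Z[h]|^{\pm1}=|Z[\ii\Im h]|^{\pm1}\le e^{\kappa\|\Im h\|_1}.
\end{equation}
For $\lambda\in\C\setminus(-\infty,b]$, using the principal logarithm, define
\[
 h_\lambda=\log(\lambda-p),\qquad Z_\lambda=Z[h_\lambda],\qquad G(\lambda)=\exp\int_\T h_\lambda\,\dd\mu .
\]
All three depend holomorphically on $\lambda$. If $\Im\lambda>0$, then $G(\lambda)$ has the argument
\[
 \vartheta(\lambda):=\int_\T\arg(\lambda-p)\,\dd\mu\in(0,\pi).
\]
Finally, let $D(g)e_n=(q^ng-\alpha)^{-1}e_n$. This is a meromorphic function of $g\in\C^*$ with values in the bounded operators. Its poles $\alpha q^{-m}$, $m\in\Z$, are simple, with residues $q^{-m}\langle e_m,\cdot\rangle e_m$.

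\begin{prop}\label{prop:res}
For all $\lambda\in\C\setminus\R$ and $k,l\in\Z$,
\begin{equation}\label{eq:res}
 R_{k,l}(\lambda)=q^{(k+l)/2}\big\langle e_k,Z_\lambda\,D(G(\lambda))\,Z_\lambda^{-1}e_l\big\rangle .
\end{equation}
If $\Im\lambda>0$, then
\begin{equation}\label{eq:lap}
 |R_{k,l}(\lambda)|\le q^{(k+l)/2}\,\frac{\pi e^{2\pi\kappa}}{\alpha\,\vartheta(\lambda)} .
\end{equation}
\end{prop}

\begin{proof}
1) Suppose first that $p$ is a trigonometric polynomial. Let $\mathcal W$ be the Banach algebra of functions with $\sum|\hat f(n)|q^{-|n|/2}<\infty$. For $f\in\mathcal W$, let $f^\flat$ and $f^\sharp$ have the Fourier coefficients $q^{n/2}\hat f(n)$ and $q^{-n/2}\hat f(n)$. Both maps are continuous homomorphisms $\mathcal W\to C(\T)$. Moreover, $f^\flat$ preserves $\Dom V$, and $Vf^\flat=f^\sharp V$ there. This is clear for monomials and follows in general because $V$ is closed.

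The function $h_\lambda$ is real analytic, so the exponent of $Z=Z_\lambda$ lies in $\mathcal W$, and $Z^{\pm1}\in\mathcal W$. By the choice of $s_n$, we have $Z^\sharp/Z^\flat=(\lambda-p)/G$, where $G=G(\lambda)$. Therefore
\[
 (\lambda-B)Z^\flat=Z^\sharp(G-\alpha V)\quad\text{on }\Dom V .
\]
As $G\notin\R$, this gives $(\lambda-B)^{-1}=Z^\flat(G-\alpha V)^{-1}(Z^{-1})^\sharp$. The $(k,l)$ entry of the right side is
\[
 \sum_{n}\frac{q^{(k-n)/2}\hat Z(k-n)\;q^{(l-n)/2}\widehat{Z^{-1}}(n-l)}{G-\alpha q^{-n}},
\]
which is \eqref{eq:res}.

2) For general $p$, let $p_j$ be its Fej\'er means. They are real, uniformly bounded, and converge to $p$ almost everywhere. So $p_j\to p$ strongly, and the resolvents of $p_j+\alpha V$ converge strongly to that of $B$. Also $\log(\lambda-p_j)\to h_\lambda$ in $L^1$. Hence the three operators on the right of \eqref{eq:res} converge in norm, and \eqref{eq:res} passes to the limit.

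3) The distance from $\alpha$ to the ray of argument $\vartheta\in(0,\pi)$ is $\alpha\sin\min(\vartheta,\pi/2)\ge\alpha\vartheta/\pi$. So $\|D(G(\lambda))\|\le\pi/(\alpha\vartheta(\lambda))$. Since $|\Im h_\lambda|\le\pi$, the bound \eqref{eq:lap} follows from \eqref{eq:Zprop}.
\end{proof}

\subsection{Spectrum of $B(p,\alpha)$}

On $(b,\infty)$ we have $G'(\lambda)=G(\lambda)\int(\lambda-p)^{-1}\dd\mu>0$, so $G$ increases from a limit $G(b)\ge0$ to $\infty$. Put
\[
 I:=\int_\T\frac{\dd\mu}{b-p}\in(0,\infty].
\]
If $I<\infty$, then $h_b=\log(b-p)$ is integrable, $G(b)>0$, and we set $Z_b=Z[h_b]$ and $G'(b)=G(b)I$. Define
\[
 \mathcal M=\begin{cases}\{m\in\Z\mid \alpha q^{-m}>G(b)\},& I=\infty,\\ \{m\in\Z\mid\alpha q^{-m}\ge G(b)\},& I<\infty,\end{cases}
 \qquad \mathcal J_n(\lambda)=q^{n/2}\hat Z_\lambda(n).
\]
For $m\in\mathcal M$, let $\lambda_m\ge b$ be the unique solution of $G(\lambda_m)=\alpha q^{-m}$.

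\begin{thm}\label{thm:specB}
The operator $B$ has no singular continuous spectrum. Its absolutely continuous part is unitarily equivalent to the Toeplitz operator with symbol $p$ and has spectrum $[a,b]$. Its eigenvalues are exactly the numbers $\lambda_m$, $m\in\mathcal M$. They are simple, and the eigenvectors $v_m$ can be chosen so that
\[
 v_{m,k}=\mathcal J_{k-m}(\lambda_m),\qquad \|v_m\|^2=G'(\lambda_m)=\alpha q^{-m}\int_\T\frac{\dd\mu}{\lambda_m-p}.
\]
\end{thm}

\begin{proof}
In view of Proposition~\ref{prop:ess}, it remains to find the singular part of $E$.

1) \emph{The half-line $(-\infty,b)$.} If $\Re\lambda\le b'<b$ and $\Im\lambda>0$, then $\vartheta(\lambda)\ge\frac\pi2\mu(p>b')>0$. By \eqref{eq:lap}, each $R_{k,k}$ is bounded in this region. By Stieltjes inversion, each $E_{k,k}$ is absolutely continuous on $(-\infty,b)$.

2) \emph{The half-line $(b,\infty)$.} The right side of \eqref{eq:res} is meromorphic in $\C\setminus(-\infty,b]$, with at most simple poles at the points $\lambda_m>b$. So $E_{k,l}$ is concentrated at these points, and its masses are the residues. For real $\lambda$ we have $Z_\lambda^{-1}=\overline{Z_\lambda}$ by \eqref{eq:Zprop}. Thus
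\begin{equation}\label{eq:atom}
 E_{k,l}(\{\lambda_m\})=\frac{q^{(k+l)/2}\hat Z_{\lambda_m}(k-m)\overline{\hat Z_{\lambda_m}(l-m)}}{q^mG'(\lambda_m)}=\frac{v_{m,k}\overline{v_{m,l}}}{G'(\lambda_m)} .
\end{equation}
This nonzero matrix of rank one is the matrix of an orthogonal projection. Hence $v_m\in\ell^2(\Z)$, it spans the eigenspace, and $\|v_m\|^2=G'(\lambda_m)$.

3) \emph{The point $b$.} We use $E_{k,l}(\{b\})=\lim_{\epsilon\downarrow0}\ii\epsilon R_{k,l}(b+\ii\epsilon)$. By monotone convergence, $\vartheta(b+\ii\epsilon)/\epsilon\to I$. If $I=\infty$, then \eqref{eq:lap} gives $E(\{b\})=0$.

Let $I<\infty$. From $|h_{b+\ii\epsilon}-h_b|\le\epsilon/(b-p)$ we get $Z_{b+\ii\epsilon}^{\pm1}\to Z_b^{\pm1}$ uniformly and, by dominated convergence, $(G(b+\ii\epsilon)-G(b))/(\ii\epsilon)\to G'(b)$. If $G(b)$ is not a pole of $D$, then \eqref{eq:res} gives $E(\{b\})=0$. If $G(b)=\alpha q^{-m}$, it gives \eqref{eq:atom} with $\lambda_m=b$.
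\end{proof}

\begin{rem}
The eigenvalues depend only on the distribution of $p$. They accumulate at $b$ if and only if $\log(b-p)\notin L^1(\T)$. For example, let $p(w)=\operatorname{sgn}\Re w$, so that $\hat p(n)=2\sin(\pi n/2)/(\pi n)$ for $n\neq0$. Then $G(\lambda)=\sqrt{\lambda^2-1}$. The spectrum of $B$ consists of the absolutely continuous part $[-1,1]$ and the eigenvalues $\sqrt{1+\alpha^2q^{-2m}}$, $m\in\Z$.
\end{rem}

\subsection{The spectral resolution of $B(p,\alpha)$}

Call $x\in(a,b)$ \emph{regular} if $\log|x-p|\in L^1(\T)$. By Fubini's theorem, almost every $x\in(a,b)$ is regular. For such $x$, put
\[
 \Gamma_x=\{p>x\},\qquad h_\pm=\log|x-p|\pm\ii\pi1_{\Gamma_x},\qquad Z_\pm=Z[h_\pm],\qquad G_\pm=e^{\hat h_\pm(0)}.
\]
The numbers $G_\pm$ are not real, because $0<\mu(\Gamma_x)<1$.

\begin{thm}\label{thm:measure}
For every Borel set $X\subset\R$ and all $k,l\in\Z$,
\[
 E_{k,l}(X)=\int_{X\cap(a,b)}\varrho_{k,l}(x)\,\dd x+\sum_{m\in\mathcal M,\ \lambda_m\in X}\frac{v_{m,k}\overline{v_{m,l}}}{G'(\lambda_m)},
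\]
where, for regular $x$,
\begin{equation}\label{eq:density}
 \varrho_{k,l}(x)=\frac{q^{(k+l)/2}}{2\pi\ii}\big\langle e_k,\big(Z_-D(G_-)Z_-^{-1}-Z_+D(G_+)Z_+^{-1}\big)e_l\big\rangle .
\end{equation}
Suppose in addition that, up to a null set, $\Gamma_x$ is a union of $r$ arcs with disjoint closures, running counterclockwise from $\xi_j$ to $\xi_j'$. Then
\begin{equation}\label{eq:arcs}
 \varrho_{k,l}(x)=\frac{(q;q)_\infty^2\,|G_-|}{2\pi\alpha^2|\theta_q(G_-/\alpha)|^2}\sum_{j=1}^r
 \frac{\prod_{i}|\theta_q(\xi_j/\xi_i')|}{\prod_{i\ne j}|\theta_q(\xi_j/\xi_i)|}\,f_{j,k}\overline{f_{j,l}},
\end{equation}
where
\[
 f_{j,k}=q^{k/2}\int_\T Z_-(w)\,\frac{\theta_q\big(q^{1/2}G_-w/(\alpha\xi_j)\big)}{\theta_q(q^{1/2}w/\xi_j)}\,w^{-k}\,\dd\mu(w).
\]
\end{thm}

\begin{proof}
For regular $x$, dominated convergence gives $h_{x\pm\ii\epsilon}\to h_\pm$ in $L^1$ as $\epsilon\downarrow0$. By \eqref{eq:res}, the right side of \eqref{eq:density} is the limit of $(R_{k,l}(x-\ii\epsilon)-R_{k,l}(x+\ii\epsilon))/(2\pi\ii)$. The first assertion now follows from Stieltjes inversion, Theorem~\ref{thm:specB} and \eqref{eq:atom}. We also see that the matrix $(\varrho_{k,l}(x))$ is positive semidefinite for every regular $x$.

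Let $\Gamma_x$ be a union of arcs as stated. For $n\ne0$, the $n$-th Fourier coefficient of $2\pi\ii1_{\Gamma_x}$ is $\sum_j(\xi_j^{-n}-(\xi_j')^{-n})/n$. Moreover, $\log\theta_q(q^{1/2}w)=-\sum_{n\ne0}w^n/(ns_n)$ on $\T$. Hence
\[
 \Theta(w):=\frac{Z_+(w)}{Z_-(w)}=\prod_{j=1}^r\frac{\theta_q(q^{1/2}w/\xi_j')}{\theta_q(q^{1/2}w/\xi_j)} .
\]
This product is meromorphic in $\C^*$, and $\Theta(qw)/\Theta(w)=\prod_j\xi_j'/\xi_j=G_+/G_-$. Its poles in $q\le|w|\le1$ are the simple poles $q^{1/2}\xi_j$. The residues of $\Theta(w)/w$ there are
\[
 c_j=\frac{\prod_i\theta_q(q\xi_j/\xi_i')}{(q;q)_\infty^2\prod_{i\ne j}\theta_q(q\xi_j/\xi_i)} .
\]
Integrating $\Theta(w)w^{-n-1}$ over the boundary of this annulus, we obtain
\begin{equation}\label{eq:Thetahat}
 \hat\Theta(n)\left(1-q^{-n}G_+/G_-\right)=\sum_jc_j\,(q^{1/2}\xi_j)^{-n}.
\end{equation}

By \eqref{eq:Zprop}, $Z_+^{-1}=\overline{Z_-}$. So the operator in \eqref{eq:density} is $Z_-\big(D(G_-)\Theta-\Theta D(G_+)\big)\overline{Z_-}$. By \eqref{eq:Thetahat}, the $(m,n)$ entry of the middle factor is
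\[
 \frac{\hat\Theta(m-n)(q^nG_+-q^mG_-)}{(q^mG_--\alpha)(q^nG_+-\alpha)}=-G_-\sum_jc_j\,y_{j,m}\overline{y_{j,n}},
 \qquad y_{j,m}:=\frac{q^{m/2}\xi_j^{-m}}{q^mG_--\alpha}.
\]
Thus
\[
 \varrho_{k,l}(x)=q^{(k+l)/2}\sum_j\frac{-G_-c_j}{2\pi\ii}\,(Z_-y_j)_k\overline{(Z_-y_j)_l}.
\]
The vectors $Z_-y_j\in\ell^2(\Z)$ are linearly independent, since the $\xi_j$ are distinct. Positivity therefore forces each coefficient $-G_-c_j/(2\pi\ii)$ to equal its modulus $|G_-c_j|/(2\pi)$.

Finally, Ramanujan's ${}_1\psi_1$ sum \cite[Eq.~(5.2.1)]{GR} contains the identity
\[
 \sum_{m\in\Z}\frac{z^m}{1-tq^m}=(q;q)^2_\infty\frac{\theta_q(tz)}{\theta_q(t)\theta_q(z)},\qquad q<|z|<1 .
\]
With $t=G_-/\alpha$ and $z=q^{1/2}w/\xi_j$, it gives
\[
 q^{k/2}(Z_-y_j)_k=-\frac{(q;q)_\infty^2}{\alpha\,\theta_q(G_-/\alpha)}\,f_{j,k}.
\]
As $|\theta_q(qw)|=|\theta_q(w)|$ on $\T$, formula \eqref{eq:arcs} follows.
\end{proof}

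\subsection{Consequences for generalized $q$-Bessel coefficients}

\begin{cor}\label{cor:orth}
Let $\lambda,\lambda'>b$ and $G(\lambda')=q^{-m}G(\lambda)$ with $m\in\Z$. Then
\[
 \sum_{n\in\Z}\overline{\mathcal J_n(\lambda)}\,\mathcal J_{n-m}(\lambda')=G'(\lambda)\,\delta_{m,0}.
\]
\end{cor}

\begin{proof}
The coefficients $\mathcal J_n$ do not depend on $\alpha$. For $\alpha=G(\lambda)$, the sum equals $\langle v_0,v_m\rangle$.
\end{proof}

\begin{rem}
Let $p=w+w^{-1}$ and $\lambda=z+z^{-1}$ with $0<z<1$. Then $\lambda-p=z^{-1}(1-zw)(1-z/w)$, so
\[
 G(\lambda)=\frac1z,\qquad G'(\lambda)=\frac1{1-z^2},\qquad \sum_n\mathcal J_n(\lambda)w^n=\frac{(qzw;q)_\infty}{(z/w;q)_\infty}.
\]
Thus $\mathcal J_{-n}(\lambda)$ is the third Jackson $q$-Bessel function $J_n(z;q)$. Since $I=\infty$, Theorem~\ref{thm:specB} returns the eigenvalues $\alpha^{-1}q^m+\alpha q^{-m}$, $\alpha q^{-m}>1$, of \cite{IS}. Corollary~\ref{cor:orth} becomes the orthogonality relation of \cite{KS,IS}. The density of \cite{IS} is the case $r=1$ of \eqref{eq:arcs}, with $x=2\cos\phi$, $\xi_1=G_-=e^{-\ii\phi}$ and $\xi_1'=e^{\ii\phi}$.
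\end{rem}

\subsection{Consequences for a Schr\"odinger operator on $\Z^2$}

Let $\nu=(1,\beta)$, where $\beta\in\R$ satisfies
\begin{equation}\label{eq:dioph}
 \dist(k\beta,\Z)\ge c_0k^{-\tau},\qquad k\ge1,
\end{equation}
for some $c_0>0$ and $\tau<3/2$. This holds for almost every $\beta$ and for every quadratic irrational. On $\ell^2(\Z^2)$ consider
\[
 (H\psi)_n=\sum_{|n'-n|=1}\psi_{n'}+\alpha q^{-\nu\cdot n}\psi_n,\qquad\alpha>0 .
\]
Now $p=2\cos\phi_1+2\cos\phi_2$ is a function on $\T^2$. We define $h_\lambda$, $G$, $\vartheta$, $s_n$, $Z_\lambda$, $D$ and $\mathcal W$ as before, with $n$ replaced by $\nu\cdot n$ in all exponents of $q$. The symbols $R_{k,l}$ and $E_{k,l}$ now refer to $H$.

\begin{thm}\label{thm:Z2}
We have $\spec(H)=[-4,\infty)$. The spectrum is purely absolutely continuous in $(-4,0)\cup(0,4)$ and pure point in $(4,\infty)$. The eigenvalues in $(4,\infty)$ are the solutions $\lambda_m$ of $G(\lambda)=\alpha q^{-\nu\cdot m}$, $m\in\Z^2$. They are simple and dense in $(4,\infty)$.
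\end{thm}

\begin{proof}
1) \emph{The resolvent.} For $\lambda\notin(-\infty,4]$, the coefficients $\hat h_\lambda(n)$ decay exponentially, locally uniformly in $\lambda$. By \eqref{eq:dioph}, the quantity $q^{-|\nu\cdot n|/2}/|s_n|=1/(1-q^{|\nu\cdot n|})$ grows at most polynomially. Hence the exponent of $Z_\lambda$ lies in $\mathcal W$, and the Fourier coefficients of $Z_\lambda^{\pm1}$ decay exponentially, locally uniformly in $\lambda$. Part 1) of the proof of Proposition~\ref{prop:res} applies unchanged. For non-real $\lambda$, it gives
\begin{equation}\label{eq:res2}
 q^{-\nu\cdot(k+l)/2}R_{k,l}(\lambda)=\big\langle e_k,Z_\lambda D(G(\lambda))Z_\lambda^{-1}e_l\big\rangle=\sum_{m\in\Z^2}\frac{d_m(\lambda)}{q^{\nu\cdot m}G(\lambda)-\alpha},
\end{equation}
where $d_m(\lambda)=\hat Z_\lambda(k-m)\widehat{Z_\lambda^{-1}}(m-l)$.

2) \emph{Small divisors.} We claim that
\begin{equation}\label{eq:small}
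 \sum_{n\ne0}\frac{|n|^{-3/2}}{|s_n|}<\infty .
\end{equation}
The terms with $n_2=0$ are summable. For fixed $n_2=\pm j\ne0$, we have $\sum_{n_1}1/|s_n|\le C/\dist(j\beta,\Z)$. The points $j\beta$, $0\le j<2L$, are $c_0(2L)^{-\tau}$-separated modulo $1$. Therefore $\sum_{L\le j<2L}1/\dist(j\beta,\Z)=O(L^\tau\log 2L)$. Since $\tau<3/2$, summation over $L=1,2,4,\dots$ proves \eqref{eq:small}.

3) \emph{Absolute continuity.} Let $Y=(-4,0)\cup(0,4)$. For $t\in Y$, the level set $\{p=t\}$ is a smooth closed curve. Up to a nonvanishing factor, its curvature is
\[
 \cos\phi_1\sin^2\phi_2+\cos\phi_2\sin^2\phi_1=\tfrac t2\,(1-\cos\phi_1\cos\phi_2)\ne0 .
\]
For $t>0$, the set $\{p>t\}$ is thus a convex domain in $(-\pi,\pi)^2$ whose boundary has positive curvature. For $t<0$, it is, up to a null set, the complement of a translate of such a domain. The stationary phase estimate for these domains \cite{He} gives $|\hat1_{\{p>t\}}(n)|\le C|n|^{-3/2}$ for $n\ne0$, uniformly for $t$ in compact subsets of $Y$.

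Fix a compact interval $X\subset Y$ and $\chi\in C_c^\infty(Y)$ equal to $1$ near $X$. Let $\Re\lambda\in X$ and $0<\Im\lambda\le1$, and put $g_\lambda(t)=\chi(t)\arg(\lambda-t)$. Then
\[
 \Im h_\lambda=\int_Yg_\lambda'(t)\,1_{\{p>t\}}\,\dd t+(1-\chi(p))\arg(\lambda-p).
\]
The integral of $|g_\lambda'|$ is bounded uniformly in $\lambda$, because $\arg(\lambda-t)$ is bounded and monotone in $t$. The last term is bounded in $C^2(\T^2)$. Hence the Fourier coefficients of $\Im h_\lambda$ are $O(|n|^{-3/2})$, uniformly in $\lambda$.

By \eqref{eq:small}, the functions $|Z_\lambda|^{\pm1}=|Z[\ii\Im h_\lambda]|^{\pm1}$ are uniformly bounded. So is $\|D(G(\lambda))\|\le\pi/(\alpha\vartheta(\lambda))$, since $\vartheta(\lambda)\ge\frac\pi2\mu(p>\max X)>0$. By \eqref{eq:res2}, each $R_{k,k}$ is bounded for these $\lambda$. The spectrum is therefore purely absolutely continuous in $Y$.

4) \emph{Point spectrum.} Let $U''\Subset U'\Subset U$ be small disks centred at a point of $(4,\infty)$, such that $G$ is univalent near $\overline U$. By part 1), the numbers $\epsilon_m=\sup_U|d_m|$ are summable.

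If $\alpha q^{-\nu\cdot m}\notin G(U')$, then the $m$-th term in \eqref{eq:res2} is holomorphic and $O(\epsilon_m)$ on $U''$. Otherwise $\alpha q^{-\nu\cdot m}=G(\lambda_m)$ with a real $\lambda_m\in U'$, and the term multiplied by $\lambda-\lambda_m$ is holomorphic and $O(\epsilon_m)$ on $U$. The constants do not depend on $m$. By Cauchy's estimates, $R_{k,l}$ agrees on $U''\setminus\R$ with
\[
 \sum_{\lambda_m\in U'}\frac{r_m}{\lambda-\lambda_m},\qquad \sum|r_m|<\infty,
\]
up to a function holomorphic in $U''$. Hence $E_{k,l}=\sum r_m\delta_{\lambda_m}$ on $U''\cap\R$.

The $\lambda_m$ are distinct, because $\beta$ is irrational. As in \eqref{eq:atom}, the residues at $\lambda_m$ form a nonzero matrix of rank one in $k,l$. So each $\lambda_m$ is a simple eigenvalue. The eigenvalues are dense in $(4,\infty)$, because $\nu\cdot\Z^2$ is dense in $\R$.

5) \emph{The spectrum as a set.} Clearly $H\ge-4$. Every point of $[-4,4]$ has finitely supported approximate eigenvectors for $p$. Translating them far in the direction $(-1,0)$, where the potential tends to zero, shows that $[-4,4]\subset\spec(H)$.
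\end{proof}

In particular, $H$ has no singular continuous spectrum. The proof does not decide whether the two energies $0$ and $4$ can be eigenvalues.

\end{document}
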